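# A no hair theorem for higher order gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider gravitational Lagrangians $F(R,\Box R,\dots,\Box^kR)\sqrt{-g}$ that are non-degenerate in the highest derivative, in any dimension $n+1\ge3$. We ask when de Sitter space-time is an attractor of the full field equation, with no symmetry imposed.

We prove that it is stable, or an attractor, if and only if it has the same property among spatially flat Friedmann models. This includes all cases in which the linearized equation is inconclusive. In particular, the linear Friedmann attractors found by Kluske and Schmidt in every order are nonlinear attractors without symmetry. We also decide the borderline cases they left open in sixth and eighth order. Finally, in every even order from six on, there are Lagrangians for which the no hair property fails on an open set of initial data.

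## 1 Introduction

A cosmic no hair theorem says that an expanding solution comes to look like de Sitter space-time to each observer. In higher order gravity this is usually tested by restricting to flat Friedmann models and then linearizing. We show that the first step loses nothing, and we study what happens when the second gives no answer.

### 1.1 Historical notes

The conjecture in its modern form is due to Gibbons and Hawking [1], and Wald [2] treated the Bianchi models. Nonlinear stability of de Sitter space-time in Einstein's theory was proved by Friedrich [3]; see [4] for a recent proof in general dimension. Ringström [5] included a scalar field at a non-degenerate positive minimum of its potential, on arbitrary spatial topology.

The picture that distant regions evolve as separate Friedmann universes comes from the long-wavelength expansion [6]. It guides section 4.

### 1.2 Fourth-order gravity

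For $F=f(R)$ with $f'f''\ne0$, a conformal transformation gives Einstein's theory with one ordinary scalar field [7]. The theorem of [5] then applies if the squared mass is positive. It does not cover $F=R^2$, where the mass vanishes and the de Sitter solutions form a family. Starobinsky and Schmidt [8] treated that case by formal series.

### 1.3 Sixth and higher order models

The field equation for $F(R,\Box R,\dots,\Box^kR)$ and its conformal relation to Einstein's theory with several scalar fields are known from [9, 10].

Kluske and Schmidt [11], see also [12], linearized this equation within flat Friedmann models. They found de Sitter attractors in every even order. In sixth and eighth order they determined the region of linear stability, and left the nonlinear behaviour on its boundary open.

The later work known to us concerns homogeneous dynamics [13, 14], linear perturbations [15], or local well-posedness of related theories [16]. The theorem of [5] does not apply to the models of [11]. Their kinetic energy is in general indefinite, their masses may be complex, and one mass always vanishes.

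The paper proceeds as follows. Section 2 defines the notions of stability, and section 3 treats the field equation. Section 4 proves the main result, Theorem 1, which reduces the problem without symmetry to the Friedmann problem. Section 5 decides the borderline cases. Section 6 constructs stable counterexamples to the no hair property.

## 2 Definitions of a de Sitter attractor

The signature is $(-+\dots+)$ and $n\ge2$. De Sitter space-time has $R=n(n+1)H^2$. All functions and data are smooth. In section 3 the field equation will be brought to the form

$$\hat R_{\alpha\beta}=h(\partial_\alpha\phi,\partial_\beta\phi)+\frac{2V}{n-1}\hat g_{\alpha\beta},\qquad \hat\Box\phi+\hat g^{\alpha\beta}\Gamma(\partial_\alpha\phi,\partial_\beta\phi)=\operatorname{grad}_hV. \tag{2.1}$$

Here $\phi$ takes values in an open subset of $\mathbb R^N$. This set carries a potential $V$ and a non-degenerate metric $h$ of arbitrary signature, with Christoffel symbols $\Gamma$. The physical metric is $g=G^{-2/(n-1)}\hat g$, where $G=G(\phi)>0$.

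### 2.1 Spatially flat Friedmann models

Put $\pi=\partial_t\phi$ and $z=(\phi,\pi)$, where $t$ is the proper time of $\hat g$. Let $\mathcal P$ be the set where $h(\pi,\pi)+2V>0$. On it, define $\hat H(z)>0$ by

$$n(n-1)\hat H^2=h(\pi,\pi)+2V.$$

The expanding flat Friedmann solutions of (2.1) are the orbits of

$$\dot z=X(z):=\big(\pi,\,-n\hat H\pi-\Gamma(\pi,\pi)-\operatorname{grad}_hV\big). \tag{2.2}$$

The equilibria are de Sitter solutions.

**Definition.** An equilibrium $z_*$ is *Friedmann stable* if it is Lyapunov stable for (2.2). It is a *Friedmann attractor* if, in addition, every orbit starting near it converges to an equilibrium.

The limit may differ from $z_*$, as it does in [11].

Let $\Phi_t$ be the flow of $X$. For a compact forward invariant set $\mathcal K\subset\mathcal P$ we put

$$\lambda_{\mathcal K}=\lim_{t\to\infty}t^{-1}\log\max_{\mathcal K}\|D\Phi_t\|.$$

The limit exists by subadditivity.

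### 2.2 Inhomogeneous models

Initial data consist of a closed Riemannian $n$-manifold $(\Sigma,\bar g)$, a symmetric tensor $K$, and a map $z:\Sigma\to\mathcal P$. They satisfy the constraints

$$\begin{aligned}\mathrm{Scal}+(\operatorname{tr}K)^2-|K|^2&=h(\pi,\pi)+h(D_a\phi,D_a\phi)+2V,\\ D_aK_{ab}-D_b\operatorname{tr}K&=h(\pi,D_b\phi).\end{aligned} \tag{2.3}$$

Here $D$, Rm, Ric and Scal refer to $\bar g$.

In wave coordinates (2.1) is a system of quasilinear wave equations. The usual local existence and uniqueness theorem [17] therefore applies, and the signature of $h$ plays no role in it. In Gaussian coordinates we obtain $\hat g=-dt^2+\bar g(t)$ on a maximal domain $[0,T_+)\times\Sigma$, with $K=\frac12\partial_t\bar g$.

We measure the deviation of a slice from flat Friedmann data by

$$I_j(t)=\sum_{i=0}^j\sup_\Sigma\Big(|D^i\mathrm{Rm}|+|D^i(K-\hat H(z)\bar g)|+|D^{i+1}z|\Big),$$

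and we put $d_j=I_j+\sup_\Sigma|z-z_*|$. For de Sitter space-time itself, $d_j$ vanishes on the flat slices and tends to zero on the late spherical slices.

**Definition.** The solution $z_*$ is *stable* if for every $j$ there is an $s$, and for every $\varepsilon>0$ a $\delta>0$, with the following property. All data with $d_s(0)<\delta$, on any $\Sigma$, have $T_+=\infty$ and $d_j(t)<\varepsilon$ for all $t\geq0$, and $g$ is future causally geodesically complete.

It is an *attractor* if, in addition, for suitable $s$ and $\delta$ every $I_j(t)$ tends to zero and $z$ converges to an equilibrium along every future inextendible causal curve.

The next lemma shows that near an attractor the curvature and all its derivatives tend to de Sitter values along every such curve. It also supplies data without symmetry.

**Lemma 1.**

(a) For each $i$ there is a $j$ such that the following holds when $z$ stays in a compact subset of $\mathcal P$ and $I_j\le1$. In an orthonormal frame adapted to the slices, the components of $\nabla^i\mathrm{Riem}(g)$ differ by $O(I_j)$ from those of the flat Friedmann solution with the same $z$.

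(b) Let $z_0=(\phi_0,\pi_0)\in\mathcal P$ with $\pi_0\neq0$, and let $(\Sigma,g_0)$ be any closed Riemannian manifold. For large $\ell$ there are data with $\bar g=\ell^2g_0$ such that, for every $s$, $I_s+\sup|z-z_0|\to0$ as $\ell\to\infty$.

*Proof.* (a) Eliminate time derivatives by (2.1) and the Gauss and Codazzi equations. The components become polynomials in the tensors occurring in $I_j$, with coefficients smooth in $z$. The constant term is the Friedmann value.

(b) Take $\phi=\phi_0$ and $K=\hat H(z_0)\bar g$. Then (2.3) reduces to
$$h(\pi,\pi)=h(\pi_0,\pi_0)+\ell^{-2}\mathrm{Scal}(g_0).$$
Choose $v$ with $h(\pi_0,v)\ne0$. The implicit function theorem gives a solution $\pi=\pi_0+a(x)v$ with $a=O(\ell^{-2})$ in every $C^s$ norm. ∎

## 3 The Lagrangian $F(R,\Box R,\dots,\Box^kR)$

### 3.1 The field equation

Put $\varphi_j=\Box^jR$, and write $\partial_jF=\partial F/\partial\varphi_j$. Define

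$$\psi_k=\partial_kF,\qquad\psi_j=\partial_jF+\Box\psi_{j+1}\quad(j<k),\qquad G=\psi_0. \tag{3.1}$$

The field equation is [9]

$$GR_{\alpha\beta}-\tfrac12Fg_{\alpha\beta}-\nabla_\alpha\nabla_\beta G+g_{\alpha\beta}\Box G+\sum_{j=1}^k\Big(\tfrac12g_{\alpha\beta}\nabla^\gamma(\psi_j\nabla_\gamma\varphi_{j-1})-\nabla_{(\alpha}\psi_j\nabla_{\beta)}\varphi_{j-1}\Big)=0. \tag{3.2}$$

A de Sitter space-time solves it if and only if $2RG=(n+1)F$. We call $F$ *regular* at this solution if $G\neq0$ there and one of the following holds:

- **(I)** $\partial_k^2F\ne0$ there. In this case put $N=2k+1$.
- **(II)** $F=F_1\varphi_k+F_2$ with $F_1,F_2$ independent of $\varphi_k$, and $\partial_{k-1}F_1\ne0$ there. In this case put $N=2k$.

The field equation has order $2N+2$. Changing the sign of $F$ if necessary, we assume $G>0$.

The main examples are

$$F=f(R)+\sum_{j=1}^mc_jR(-\Box)^jR,\qquad c_m\ne0. \tag{3.3}$$

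With these signs the $c_j$ agree with those of [11], where the opposite signature is used. Up to a divergence, $R\Box^jR$ equals $\varphi_{\lfloor j/2\rfloor}\varphi_{\lceil j/2\rceil}$. Thus for $m\ge1$, (3.3) is equivalent to a regular Lagrangian with $N=m+1$ wherever $G\neq0$.

The following is the conformal equivalence of [9, 10]. We include the proof because we need $h$ to be non-degenerate.

**Lemma 2.** Near a regular de Sitter solution, (3.2) is equivalent to a system (2.1) with $N$ scalar fields.

*Proof.* Regard $\varphi_j$ and $\psi_j$ as independent fields in the Lagrangian

$$\psi_0R-\sum_{j=1}^k\nabla\psi_j\cdot\nabla\varphi_{j-1}-U,\qquad U=\sum_{j=0}^k\psi_j\varphi_j-F.$$

Its Euler–Lagrange equations are $\varphi_j=\Box^jR$, (3.1) and (3.2).

In case (I), eliminate $\varphi_k$ by its own equation $\psi_k=\partial_kF$. The form $h_0=\sum_{j=1}^k d\psi_j\,d\varphi_{j-1}$ is non-degenerate in the remaining fields other than $G$.

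In case (II), $\varphi_k$ is a multiplier imposing $\psi_k=F_1$. Then
$$h_0=\sum_{j=1}^{k-1}d\psi_j\,d\varphi_{j-1}+dF_1\,d\varphi_{k-1},$$
which is non-degenerate because $\partial_{k-1}F_1\neq0$.

In terms of $\hat g=G^{2/(n-1)}g$, the Lagrangian becomes $\hat R-h(\hat\nabla\phi,\hat\nabla\phi)-2V$ up to a divergence, where

$$h=\frac n{n-1}\frac{dG^2}{G^2}+\frac{h_0}G,\qquad V=\tfrac12G^{-(n+1)/(n-1)}U. \tag{3.4}$$

Its field equations are (2.1). ∎

### 3.2 The characteristic polynomial

With all coefficients evaluated at the de Sitter solution, define

$$W(\mu)=\sum_{i,j=0}^k\partial_i\partial_jF\;\mu^{i+j},\qquad P(\mu)=(n\mu+R)\,W(\mu)-\frac{n-1}2G. \tag{3.5}$$

For regular $F$, the degree of $P$ is $N$.

**Lemma 3.** In the proper time of $g$, the characteristic polynomial of $DX(z_*)$ in the variable $\sigma$ is proportional to $P(-\sigma^2-nH\sigma)$. Every eigenspace is one-dimensional, and $dR$ does not vanish on it.

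*Proof.* Scale $F$ so that $G=1$ at $z_*$. The linearization of (2.2) is $\Box_0\delta\phi=M\delta\phi$, where $\Box_0=-\partial_t^2-nH\partial_t$ and $M=h^{-1}\operatorname{Hess}V$.

Write $\delta R=l(\delta\phi)$. By (3.1), every component of $\delta\phi$ is a polynomial in $\Box_0$ applied to $\delta R$. Hence the covectors $lM^j$ span the dual space. It follows that the minimal polynomial of $M$ has degree $N$, and that $l$ vanishes on no eigenvector.

Also $\delta G=W(\Box_0)\delta R$, so the linearized trace of (3.2) is $P(\Box_0)\delta R=0$. This gives $lP(M)=0$ and hence $P(M)=0$. So $P$ is proportional to the characteristic polynomial of $M$.

Finally, $DX(z_*)$ has characteristic polynomial $\det(\sigma^2+nH\sigma+M)$. Its eigenvectors are $(v,\sigma v)$ with $v$ an eigenvector of $M$. ∎

Both solutions of $\sigma^2+nH\sigma+\mu=0$ have negative real part exactly when $\mu$ belongs to

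$$\Pi=\{\mu\in\mathbb C:\ (\operatorname{Im}\mu)^2<n^2H^2\operatorname{Re}\mu\}.$$

The Lagrangians of [11] are (3.3) with $f=R^{(n+1)/2}$. Every de Sitter space-time solves their field equation, and $P(\mu)=2n\mu\,p(\mu)$ with

$$p(\mu)=\frac{n^2-1}8R^{(n-3)/2}-\big(\mu+(n+1)H^2\big)\sum_{j=1}^mc_j(-\mu)^{j-1}. \tag{3.6}$$

The linear criterion of [11] requires all exponents other than the simple zero one to have negative real part. In our notation, all roots of $p$ must lie in $\Pi$.

## 4 Higher order gravity without symmetry

### 4.1 The evolution equations

Let $e_a=e_a^i\partial_i$ be a local orthonormal frame of the slices, parallel along $\partial_t$. Put $\gamma_{abc}=\bar g(D_{e_a}e_b,e_c)$ and $\chi_a=e_a\phi$. The Gauss and Codazzi equations and (2.1) give

$$\partial_te_a^i=-K_{ab}e_b^i, \tag{4.1}$$

$$\partial_t\gamma_{abc}=-K_{ad}\gamma_{dbc}+D_bK_{ca}-D_cK_{ba}, \tag{4.2}$$

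$$\partial_tK_{ab}=-(\operatorname{tr}K)K_{ab}-\mathrm{Ric}_{ab}+h(\chi_a,\chi_b)+\tfrac{2V}{n-1}\delta_{ab}. \tag{4.3}$$

The scalar fields satisfy $\partial_t\chi_a=e_a\pi-K_{ab}\chi_b$ and $\partial_tz=X(z)+\mathsf f$, where

$$\mathsf f=\big(0,\ (n\hat H-\operatorname{tr}K)\pi+e_a\chi_a-\gamma_{aab}\chi_b+\Gamma(\chi_a,\chi_a)\big). \tag{4.4}$$

Following Fournodavlos and Smulevici [18], we symmetrize this system by adding constraints. Write $\simeq$ for equality up to undifferentiated terms. Put $v_b=\gamma_{cbc}$ and $m_b=e_aK_{ab}-e_b\operatorname{tr}K$. Then $\mathrm{Ric}_{ab}\simeq e_c\gamma_{abc}-e_av_b$, and (2.3) says that $e_cv_c\simeq0$ and $m_b\simeq0$. Every solution therefore satisfies

$$\begin{aligned}\partial_tK_{ab}&\simeq-e_c\gamma_{(ab)c}+e_{(a}v_{b)}-\delta_{ab}e_cv_c,\\ \partial_t\gamma_{abc}&\simeq e_bK_{ca}-e_cK_{ba}+\delta_{ac}m_b-\delta_{ab}m_c.\end{aligned}$$

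Contract the right sides with $K_{ab}$ and $\frac12\gamma_{abc}$ and add. The result is identically

$$e_c\big(-K_{ab}\gamma_{abc}+K_{cb}v_b-v_c\operatorname{tr}K\big).$$

So this principal part is symmetric for the norm $|K|^2+\frac12|\gamma|^2$. The principal part for $(\pi,\chi)$ is symmetric for the Euclidean norm, whatever the signature of $h$.

For a constant $\lambda>0$, put $E_a^i=\mathrm e^{\lambda t}e_a^i$ and $u=(E,\gamma,\chi,K,z)$. Then

$$\partial_tu=\mathrm e^{-\lambda t}E_a^iA^a\partial_iu+Q(u), \tag{4.5}$$

with constant symmetric matrices $A^a$ and a smooth function $Q$. We use (4.5) only to estimate solutions of (2.1), so no propagation of constraints is needed.

### 4.2 Decay of the inhomogeneities

**Lemma 4.** Let $\mathcal K\subset\mathcal P$ be compact and forward invariant, with $\lambda_{\mathcal K}<\min_{\mathcal K}\hat H$. Then there are a compact neighbourhood $\Omega$ of $\mathcal K$ and a number $\nu>0$ with the following property.

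For each $j$ there is an $s$, and for each $\varepsilon>0$ a $\delta>0$, such that whenever $I_{s+1}(0)<\delta$ and $z\in\Omega$ on $[0,T)\times\Sigma$, we have

$$I_j(t)+\sup_\Sigma|\mathsf f|\le\varepsilon\,\mathrm e^{-\nu t/2}\qquad(0\le t<T). \tag{4.6}$$

If $T$ is finite, then $T<T_+$. If $T=\infty$, then:

- every $I_i(t)$ decays exponentially;
- $g$ is future causally geodesically complete;
- on every future inextendible causal curve $(t,x(t))$, the point $x(t)$ has a limit $x_\infty$, and $z(t,x(t))-z(t,x_\infty)=O(\mathrm e^{-\nu t})$.

*Proof.* We let a high Sobolev norm grow and recover the low derivatives by interpolation, as is done for big bang singularities in [19]. Constants $C$ are independent of $s$, while $C_s$ may depend on it. Neither depends on $T$ or on the scale $\ell$ introduced below.

*Choice of constants.* Choose
$$\max(\lambda_{\mathcal K},0)<\lambda_0<\lambda<\beta<\min_{\mathcal K}\hat H$$
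such that $\lambda-\lambda_0<\nu/2$, where $\nu:=\beta-\lambda$. Fix $T_0$ with $\|D\Phi_{T_0}\|<\mathrm e^{\lambda_0T_0}$ on $\mathcal K$.

By continuous dependence on intervals of length $T_0$, we can choose $\Omega$ and $\eta>0$ such that $\hat H>\beta$ on $\Omega$ and the following holds.

(∗) Along any curve in $\Omega$ with $|\dot z-X(z)|\le\eta$, the propagator of $\dot\xi=DX(z(t))\xi$ from $\tau$ to $t\geq\tau$ has norm at most $C\mathrm e^{\lambda_0(t-\tau)}$.

*Coordinates.* Let $\ell$ be large and $\delta=\ell^{-s-3}$. The metric $\ell^{-2}\bar g(0)$ has small curvature, and the first $s+1$ derivatives of its curvature are bounded by 1.

Pull the solution back to the ball $|x|\le2$ by the exponential map of this metric at an arbitrary point. This map is an immersion, and injectivity is not needed. In these normal coordinates the rescaled metric is uniformly positive and bounded in $C^{s+1}$ [20]. Choose the initial frame by the Gram–Schmidt process, and put

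$$q=(E,\ \gamma,\ \chi,\ K_{ab}-\hat H(z)\delta_{ab}).$$

The variables $u$ and $(q,z)$ are smooth functions of each other. At $t=0$ we have $\|u\|_{H^s}\le C_s$ and $|q|+|\partial u|\le C/\ell$, where $\partial$ denotes spatial coordinate derivatives.

We work on the shrinking balls $B_t=\{|x|\le1+\mathrm e^{-\lambda t}\}$. Assume that on some initial time interval

$$|q|\le\eta,\qquad|\partial u|\le\mathrm e^{\lambda_0t}. \tag{4.7}$$

We shall improve both bounds.

*Step 1: undifferentiated quantities.* For small $\eta$ we have $K\ge\beta\bar g$. Then (4.1) gives $|e_a^i|\le C\ell^{-1}\mathrm e^{-\beta t}$. Hence $E$, $e_au$ and $\chi$ are $O(\ell^{-1}\mathrm e^{-\nu t})$.

The connection terms in $DK$ involve only the trace-free part of $K$. So (4.2) reads
$$\partial_t\gamma=-(\hat H+O(\eta))\gamma+O(|e_au|).$$
For small $\eta$ the damping rate is at least $\beta>\nu$. Thus $\gamma$, and then Ric, are also $O(\ell^{-1}\mathrm e^{-\nu t})$.

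By (4.3), the trace-free part of $K$ is damped at the rate $\operatorname{tr}K>\nu$, so it obeys the same bound. The first constraint in (2.3) then gives this bound for $\operatorname{tr}K-n\hat H$. Altogether,

$$|q|+|\mathsf f|\le C\ell^{-1}\mathrm e^{-\nu t}. \tag{4.8}$$

*Step 2: the energy.* Let $Y^2=1+\|u\|^2_{H^s(B_t)}$. Apply $\partial^\alpha$ with $|\alpha|\le s$ to (4.5), and integrate against $\partial^\alpha u$. The boundary term is non-positive for small $\eta$. Indeed, the boundary moves inwards with speed $\lambda\mathrm e^{-\lambda t}$, while the characteristic speeds are at most $C\eta\mathrm e^{-\lambda t}$.

The values of $u$ lie in a fixed compact set. The Moser inequalities [21], which hold uniformly on these balls, give for $1\leq|\alpha|\leq s$

$$\|[\partial^\alpha,E]\partial u\|_{L^2}\le C_s\|\partial u\|_\infty Y,$$

$$\|\partial^\alpha Q(u)-Q'(u)\partial^\alpha u\|_{L^2}\le C_s\|\partial u\|_\infty\|u\|_{H^{s-1}}.$$

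By interpolation, $\|u\|_{H^{s-1}}\le C_sY^{1-1/s}$. Therefore

$$\dot Y\le\big(C_0+C_s\mathrm e^{-(\lambda-\lambda_0)t}\big)Y+C_s\mathrm e^{\lambda t}Y^{1-1/s}.$$

The constant $C_0$ depends only on bounds for $Q$ and $Q'$, so it is independent of $s$. The inequality is linear in $Y^{1/s}$. For $s>C_0/\lambda$ it yields

$$Y\le C_s\mathrm e^{s\lambda t}. \tag{4.9}$$

*Step 3: interpolation.* Since $H^s\subset C^{s-n}$, any function $w$ on $B_t$ satisfies
$$\|\partial^iw\|_\infty\le C_s\|w\|_\infty^{1-\theta}\|w\|_{H^s}^\theta,\qquad\theta=\frac i{s-n}.$$
Fix $s$ so large that $\theta(\nu+n\lambda)\le\nu/4$ for all $i\le j+2$. Write $\tilde\partial=\mathrm e^{-\lambda t}\partial$. Since $s\theta=i+n\theta$, (4.8) and (4.9) give

$$|\tilde\partial^iq|\le C_s\ell^{-1/2}\mathrm e^{-3\nu t/4},\qquad|\tilde\partial^iz|\le C_s\mathrm e^{\nu t/4}\qquad(i\le j+2). \tag{4.10}$$

Now $e_a=E_a^i\tilde\partial_i$. Hence $\tilde\partial\mathsf f$ and the frame components of the tensors in $I_j$ are polynomials in the quantities (4.10), with coefficients smooth in $z$. Each monomial contains at least one factor $\tilde\partial^iq$ and at most one derivative factor of $z$. All of them are therefore bounded by

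$$C_s\ell^{-1/2}\mathrm e^{-\nu t/2}. \tag{4.11}$$

*Step 4: closing the argument.* We have $\partial_t\partial z=DX(z)\partial z+\partial\mathsf f$. By (4.8), property (∗) applies for large $\ell$. Using (4.11) and $\lambda-\nu/2<\lambda_0$, we get
$$|\partial z|\le C_s\ell^{-1/2}\mathrm e^{\lambda_0t}.$$
By (4.10), $\partial q$ obeys the same bound.

For large $\ell$, these bounds and (4.8) strictly improve (4.7). So all the estimates hold on $[0,T)$. The centre of the ball was arbitrary, and (4.6) follows.

*Step 5: the remaining claims.* Steps 2 and 3 now apply to every larger $s$, with constants depending on the data. This gives the decay of every $I_i$.

If $T$ is finite, it also shows that $u$ extends smoothly to $t=T$. The frame stays non-degenerate by (4.1). The limit satisfies (2.3), so local existence continues the solution beyond $T$.

Let $T=\infty$. A causal curve has coordinate speed at most $C\ell^{-1}\mathrm e^{-\beta t}$. It therefore stays in the unit ball centred at its starting point, and $|x(t)-x_\infty|=O(\mathrm e^{-\beta t})$. With (4.7) this proves the last claim.

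Finally, let $\xi$ be the spatial momentum covector of a unit timelike or null geodesic of $g$. The Hamiltonian for its motion in $t$ is $\mathcal E=(m^2+|\xi|^2_{\bar g})^{1/2}$, where $m^2=G^{-2/(n-1)}$ or $m=0$, respectively. Thus
$$\mathcal E\dot{\mathcal E}=\tfrac12\partial_tm^2-K(\xi,\xi)\le C-\beta\mathcal E^2,$$
and $\mathcal E$ is bounded. The derivative of $t$ with respect to the affine parameter is $G^{2/(n-1)}\mathcal E$, so it is bounded too. Since $t\to\infty$, the geodesic is future complete. ∎

### 4.3 The no hair theorem

**Theorem 1.** Let $F$ be regular at the de Sitter solution $z_*$. Then:

1. $z_*$ is stable if and only if it is Friedmann stable.
2. $z_*$ is an attractor if and only if it is a Friedmann attractor.
3. In the stable case there is an $a>0$ such that the following holds for all sufficiently close data. For every future inextendible causal curve there is an exact flat Friedmann solution $\zeta$ with
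$$z(t,x(t))-\zeta(t)=O(\mathrm e^{-at}).$$

*Proof.* Flat Friedmann data on a torus have $I_j=0$. This gives both "only if" statements.

Now let $z_*=0$ be Friedmann stable. Then $L=DX(0)$ has no eigenvalue with positive real part, so Lemma 4 applies to $\mathcal K=\{0\}$. We must keep $z$ in $\Omega$, although (2.2) may provide no damping.

Let $P_-$ and $P_0$ be the spectral projections of $L$ for the eigenvalues with negative and zero real part. Choose $0<a\le\nu/2$ smaller than the decay rate of $\mathrm e^{Lt}P_-$.

For small $\rho$, cut off $X(z)-Lz$ outside $|z|\le2\rho$. This gives a function $\mathcal N$ with global Lipschitz constant $O(\rho)$. We also require $\{|z|\le\rho\}\subset\Omega$.

Let $[0,T)$ be the maximal interval on which the solution exists with $|z|\le\rho$. For any $\varepsilon_1>0$, Lemma 4 gives $|\mathsf f|\le\varepsilon_1\mathrm e^{-at}$ there, provided the data are close enough. Fix $x\in\Sigma$, put
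$$S[y]=\mathcal N(z+y)-\mathcal N(z)-\mathsf f,$$
and consider the Lyapunov–Perron equation

$$y(t)=\int_0^t\mathrm e^{L(t-\tau)}P_-S[y]\,d\tau-\int_t^T\mathrm e^{L(t-\tau)}P_0S[y]\,d\tau.$$

The operator $\mathrm e^{Lt}P_0$ grows at most polynomially in $|t|$. So both integral operators are bounded in the norm $\sup\mathrm e^{at}|y|$, uniformly in $T$ and $\rho$. Fix $\rho$ so small that the right side is a contraction. Its fixed point satisfies $|y|\le C\varepsilon_1\mathrm e^{-at}$.

The function $\zeta=z+y$ solves $\dot\zeta=L\zeta+\mathcal N(\zeta)$, and $|\zeta(0)|\le|z(0,x)|+C\varepsilon_1$.

Let $0<\varepsilon<\rho$. If $\varepsilon_1$ and $|z(0,\cdot)|$ are small enough, Friedmann stability shows that $\zeta$ is an orbit of the original field $X$ with $|\zeta|<\varepsilon/4$. Hence $|z|\le\varepsilon/2$ on $[0,T)$, uniformly in $x$. By Lemma 4 and the maximality of $T$, we get $T=\infty$.

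Lemma 4 now gives stability. It also gives statement 3, with the solution $\zeta$ belonging to $x_\infty$. If $z_*$ is a Friedmann attractor, each such $\zeta$ converges to an equilibrium. This proves statement 2. ∎

We shall use the centre manifold theorem in the following form [22]. Suppose that no eigenvalue has positive real part. Then there is a local centre manifold of any prescribed finite smoothness, and it contains all nearby equilibria. The equilibrium is stable if and only if it is stable on this manifold. In that case every nearby orbit approaches an orbit on the manifold exponentially.

**Corollary.** A regular de Sitter solution is an attractor if all roots of $P$ lie in $\Pi$. It is unstable if some root lies outside $\overline\Pi$.

For the Lagrangians of [11], in every order and for every $n\ge2$, it is an attractor if all roots of $p$ lie in $\Pi$. In both attractor cases the convergence is exponential.

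*Proof.* The first two statements follow from Lemma 3 and Theorem 1. In the third, the eigenvalue zero is simple and all others have negative real part. The curve of de Sitter solutions is then a centre manifold on which the flow is trivial. ∎

The method also applies to attractors other than equilibria.

**Theorem 2.** Let $\mathcal A\subset\mathcal P$ be a compact, invariant, asymptotically stable set of (2.2). Let $\mathcal K\supset\mathcal A$ be a compact forward invariant subset of its basin with $\lambda_{\mathcal K}<\min_{\mathcal K}\hat H$. Then there are $s$ and $\delta>0$ such that all data with
$$I_s(0)+\sup_\Sigma\operatorname{dist}(z,\mathcal K)<\delta$$
satisfy the conclusions of Lemma 4 with $T=\infty$. Moreover, $\sup_\Sigma\operatorname{dist}(z,\mathcal A)\to0$.

*Proof.* Choose $\varepsilon$ so that the $2\varepsilon$-neighbourhood of $\mathcal K$ lies in $\Omega$. Choose $\varepsilon'<\varepsilon$ so that the closed $\varepsilon'$-neighbourhood $\mathcal U$ of $\mathcal A$ lies in the basin, and its forward orbits stay within $\varepsilon$ of $\mathcal A$. Attraction is uniform on compact sets, so some $\Phi_{T_1}$ maps $\mathcal K\cup\mathcal U$ to within $\varepsilon'/2$ of $\mathcal A$.

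Let $\delta$ be small. By (4.6) and Gronwall's inequality, $z(\cdot,x)$ stays within $\varepsilon'/2$ of an orbit in $\mathcal K$ during $[0,T_1]$. Thus $z(T_1,x)\in\mathcal U$. The same argument applies on each later interval of length $T_1$, with an orbit starting in $\mathcal U$. So $z$ stays in the interior of $\Omega$, and $T=\infty$.

Since $\mathsf f\to0$ uniformly, we can repeat the argument at late times, with $\mathcal U$ in place of $\mathcal K$ and arbitrarily small $\varepsilon$. This gives the convergence. ∎

## 5 The borderline cases

We now take the Lagrangians of [11] with $n=3$:

$$F=R\,\mathcal F(\Box)R,\qquad\mathcal F(\mu)=1+\sum_{j=1}^mc_j(-\mu)^j.$$

By (3.6),

$$\mu\,p(\mu)=(\mu+4H^2)\mathcal F(\mu)-4H^2,\qquad p(0)=1-4c_1H^2,\qquad p(-4H^2)=1. \tag{5.1}$$

By Theorem 1 it suffices to study (2.2) on a centre manifold. In this section a dot refers to the proper time of $g$. This changes the parametrization of the orbits but not their stability. We write $R_*$ for the curvature at $z_*$.

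### 5.1 A vanishing root

Suppose that $p(0)=0$ and that all non-zero roots of $p$ lie in $\Pi$. Let $d\ge2$ be the multiplicity of zero as a root of $P$.

By Lemma 3, the linear part on the centre manifold is a single nilpotent Jordan block of size $d$, and $dR$ does not vanish on its kernel. So $y=R-R_*$ and its first $d-1$ time derivatives are coordinates there. The $y$-axis consists of equilibria. Hence the flow has the form

$$y^{(d)}=\sum_{j=1}^{d-1}b_j\big(y,\dots,y^{(d-1)}\big)\,y^{(j)},\qquad b_j(0)=0.$$

At a point of the $y$-axis, $\sigma^d-\sum b_j\sigma^j$ divides the full characteristic polynomial, and the quotient is non-zero at $\sigma=0$. Compare the coefficients of $\sigma$. This shows that $b_1(y,0,\dots,0)$ is a non-vanishing multiple of $1-4c_1H^2=-c_1y/3$. Thus $a:=\partial_yb_1(0)\ne0$. Replacing $y$ by $-y$ if necessary, we assume $a>0$.

We construct an orbit leaving the origin by quasi-homogeneous scaling, cf. [23]. Put $y^{(j)}=\varrho^{\,d-1+j}\xi_j$ with $\xi_0=1$, and let a prime denote $\varrho^{-1}d/dt$. Then

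$$\varrho'=\frac{\varrho\,\xi_1}{d-1},\qquad\xi_j'=\xi_{j+1}-\frac{d-1+j}{d-1}\,\xi_1\xi_j\quad(1\le j\le d-1),$$

where $\xi_d$ stands for $a\xi_1+O(\varrho)$. For a sufficiently smooth centre manifold this system is $C^2$ across $\varrho=0$.

On $\varrho=0$, the equilibrium conditions are $\xi_j=C_j\xi_1^j$ and $C_d\xi_1^d=a\xi_1$, with positive constants $C_j$. They have a solution with $\xi_1>0$. There $d\varrho$ is a left eigenvector with the positive eigenvalue $\xi_1/(d-1)$. So the unstable manifold of this equilibrium contains points with $\varrho>0$.

Such a point lies on a non-constant orbit that tends to $z_*$ in the past. Hence $z_*$ is unstable.

### 5.2 An undamped oscillation

Choose units with $H=1$ at $z_*$. Suppose that $p$ has the simple roots $\mu_0=\omega^2-3i\omega$ and $\bar\mu_0$, with $\omega>0$, and that its other roots lie in $\Pi$. Then $p$ has no root in $[-4,0]$, so (5.1) gives $p(0)>0$.

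The critical eigenvalues are $0$ and $\pm i\omega$. This is a Hopf point on a line of equilibria, whose generic theory is due to Fiedler, Liebscher and Alexander [24]. We argue directly, because a non-transversal case also occurs below.

Choose coordinates $(y,w)\in\mathbb R\times\mathbb C$ on the centre manifold in which the equilibria are given by $w=0$ and have curvature $R_*+y$. Diagonalize the linear part at each equilibrium, and normalize so that $dR=dy+dw+d\bar w$ at the origin. Among the terms quadratic in $w,\bar w$, only the term $|w|^2$ in $\dot y$ is resonant. Removing the others gives

$$\dot w=\sigma(y)w+O(|w|^3),\qquad\dot y=b(y)|w|^2+O(|w|^3),\qquad\sigma(0)=i\omega. \tag{5.2}$$

**Lemma 5.** In every order,

$$b(0)=-\frac{4\omega^2}{9\,p(0)\,|\mu_0+4|^2}<0.$$

Thus a small undamped oscillation always lowers the mean curvature.

*Proof.* Write $f_j=(-1)^jc_j$. By (3.1),
$$G=2\mathcal F(\Box)R,\qquad\psi_j=\sum_{i\ge j}f_i\Box^{i-j}R\quad(j\ge1).$$
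Since $GR=2F$, the trace of (3.2) for a Friedmann model is exactly

$$\dot J+3HJ=Z,\qquad J=3\dot G+2\sum_{j=1}^m\psi_j\dot\varphi_{j-1},\qquad Z=\sum_{j=1}^m\dot\psi_j\dot\varphi_{j-1}. \tag{5.3}$$

Take the solution of (5.2) with $y(0)=0$ and $w(0)=\epsilon$. On $[0,2\pi/\omega]$ it satisfies $w=\epsilon\mathrm e^{i\omega t}+O(\epsilon^3)$ and $y=b(0)\epsilon^2t+O(\epsilon^3)$. Let $\langle\cdot\rangle$ be the mean over this interval, computed modulo $O(\epsilon^3)$. Every smooth function $\Psi$ of the state then has

$$\langle\dot\Psi\rangle=b(0)\,\epsilon^2\,\partial_y\Psi(0). \tag{5.4}$$

In particular $\langle\dot J\rangle=0$, because $J$ vanishes at all equilibria. The first-order part of $J$ is periodic and solves $\dot J+3J=0$, so it vanishes. Hence (5.3) gives $3\langle J\rangle=\langle Z\rangle$.

To first order, the coefficients of $\epsilon\mathrm e^{i\omega t}$ in $\varphi_{j-1}$ and $\psi_j$ are $\mu_0^{j-1}$ and $\hat\psi_j=\sum_{i\ge j}f_i\mu_0^{i-j}$. By (5.1), $\mathcal F(\mu_0)=4/(\mu_0+4)$. Therefore

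$$\Delta:=\sum_j\hat\psi_j\bar\mu_0^{\,j-1}=\frac{\mathcal F(\mu_0)-\mathcal F(\bar\mu_0)}{\mu_0-\bar\mu_0}=-\frac4{|\mu_0+4|^2}.$$

It follows that

$$\langle Z\rangle=2\epsilon^2\omega^2\Delta,\qquad\sum_j\big\langle(\psi_j-\psi_j(z_*))\dot\varphi_{j-1}\big\rangle=2\epsilon^2\operatorname{Re}(-i\omega\Delta)=0.$$

Along the equilibria $G=2R$ and $\varphi_j=0$ for $j\ge1$. Also $\psi_1(z_*)=-12c_1$. So (5.4) gives
$$\langle J\rangle=(6-24c_1)\,b(0)\epsilon^2=6p(0)\,b(0)\epsilon^2.$$
Hence $18p(0)b(0)=2\omega^2\Delta$. ∎

Put $\xi=-y$ and $\rho=|w|^2$. Near the origin there are positive constants $c,C$ with

$$c\rho\le\dot\xi\le C\rho,\qquad\dot\rho=2\rho\operatorname{Re}\sigma+O(\rho^2).$$

The function $\operatorname{Re}\sigma$ is analytic in $\xi$, because $\sigma$ is a simple root of the polynomial in Lemma 3. So there are only two cases.

*First case: $\operatorname{Re}\sigma\ge0$ for small $\xi>0$.* Then $d\rho/d\xi\ge-C_1\rho$ there. An orbit with $\xi(0)=0$ and $\rho(0)>0$ has $\rho\ge\rho(0)\mathrm e^{-C_1\xi}$. So $\dot\xi$ has a positive lower bound as long as the orbit stays in a fixed small neighbourhood. The orbit must leave it, and $z_*$ is unstable.

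*Second case: $\operatorname{Re}\sigma<0$ for small $\xi>0$.* Then $d\rho/d\xi\le\vartheta(\xi)+C_1\rho$, where
$$\vartheta=2\max(\operatorname{Re}\sigma/c,\ \operatorname{Re}\sigma/C)$$
is negative for $\xi>0$. Thus

$$\rho\,\mathrm e^{-C_1\xi}-\int_0^\xi\mathrm e^{-C_1\tau}\vartheta(\tau)\,d\tau$$

does not increase along orbits. This function is continuous, vanishes at the origin, and is positive elsewhere on $\xi\ge0$. Since $\xi$ never decreases, the origin is stable.

Along nearby orbits $\xi$ is monotone and bounded, so it converges and $\int\rho\,dt<\infty$. Since $\dot\rho$ is bounded, $\rho\to0$. Hence $z_*$ is a Friedmann attractor.

With Theorem 1, these results can be summarized as follows.

**Theorem 3.** Let $n=3$ and $F=R\mathcal F(\Box)R$, of any order.

1. If $c_1H^2=\frac14$ and all non-zero roots of $p$ lie in $\Pi$, the de Sitter solution is unstable.
2. Suppose that one simple non-real pair of roots of $p$ lies on $\partial\Pi$, and all other roots lie in $\Pi$. If the de Sitter solutions with slightly smaller $H$ satisfy the linear criterion, the given one is an attractor. Otherwise it is unstable.

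### 5.3 Sixth and eighth order

**Theorem 4.** Let $n=3$, $F=R^2-c_1R\Box R+c_2R\Box^2R$, and
$$c_-=-13c_2+\sqrt{4c_2+225c_2^2}\qquad(c_2>0).$$
The de Sitter solution with $H=1$ is an attractor in the following three cases, and unstable in all others:

1. $c_2=0$ and $0\le c_1<\frac14$.
2. $0<c_2<\frac1{16}$ and $c_-<c_1<\frac14$.
3. $\frac{169}{3150}<c_2<\frac1{16}$ and $c_1=c_-$.

For general $H$, replace $(c_1,c_2)$ by $(c_1H^2,c_2H^4)$.

Cases 1 and 2 are the regions found by linearization in [11]. Case 3 shows that the strict inequalities given there are not necessary.

*Proof.* Let $c_2=0$. If $c_1=0$, then $p$ has no root. Otherwise its only root is $1/c_1-4$. The Corollary and Theorem 3(1) settle these cases.

For $c_2\ne0$ we have
$$p=c_2(\mu^2-S\mu+B),\qquad S=\frac{c_1}{c_2}-4,\qquad B=\frac{1-4c_1}{c_2}.$$
Both roots lie in $\overline\Pi$ if and only if

$$S\ge0,\qquad0\le B\le\tfrac14S^2+\tfrac92S. \tag{5.5}$$

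Outside this set the solution is unstable. Inside it, $p(-4)=1$ forces $c_2>0$. Both roots lie in $\Pi$ exactly when all inequalities in (5.5) are strict, which is case 2. If $B=0$, Theorem 3(1) gives instability.

There remains the arc $B=\frac14S^2+\frac92S$ with $S=2\omega^2>0$. On it,

$$c_2=\frac1{(\omega^2+1)(\omega^2+16)},\qquad c_1=(4+2\omega^2)c_2=c_-.$$

For $H$ near 1, the linear criterion reads

$$c_1^2-4c_2+26c_1c_2H^2-56c_2^2H^4>0.$$

The left side vanishes at $H=1$ and is strictly concave in $H^2$. So it is positive for slightly smaller $H$ exactly when its derivative at $H=1$ is negative. This means $13c_1<56c_2$, or $\omega^2<2/13$, or $c_2>169/3150$. Theorem 3(2) completes the proof. ∎

## 6 Structural stability of oscillating models

Expanding Friedmann solutions with a periodic Hubble rate are known for matter that violates the null energy condition [25]. We show that they occur in vacuum in higher order gravity. They persist under small changes of the data, without symmetry, and of the coupling constants.

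**Theorem 5.** Let $n\ge2$ and $m\ge1$. Among the Lagrangians (3.3) with $f$ a polynomial of degree at most four, there is a non-empty open set with the following property.

On every closed $n$-manifold there is a non-empty open set of data whose developments are future causally geodesically complete and expand for ever, while $R$ has no limit along any future inextendible causal curve.

*Proof.* We produce an attracting cycle of (2.2) and apply Theorem 2.

Put $R_*=n(n+1)$, $r=R-R_*$ and $\mu_0=1-in$. For large $\mu_1>0$, let

$$P_0(\mu)=C(\mu-\mu_0)(\mu-\bar\mu_0)(1-\mu/\mu_1)^{m-1}.$$

Fix the real constant $C$ by $P_0(-n-1)=-\frac{n-1}2$. Then $(P_0+\frac{n-1}2)/(n\mu+R_*)$ is a real polynomial $\sum_{j=0}^mw_j\mu^j$ with $w_m\neq0$. Consider

$$F=2n+r+(\tfrac12w_0+\varepsilon)r^2+\tau r^4+\tfrac12\sum_{j=1}^mw_jR\Box^jR.$$

For all $\varepsilon$ and $\tau$, de Sitter space-time with $H=1$ is a solution with $G=1$. By (3.5),
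$$P=P_0+2n\varepsilon(\mu+n+1).$$
At $\varepsilon=0$ the eigenvalues $\pm i$ are simple, and all others have negative real part. The eigenvalue $\sigma(\varepsilon)$ through $i$ satisfies

$$\sigma'(0)=\frac{2n\,(n+2-in)}{P_0'(\mu_0)\,(n+2i)}.$$

As $\mu_1\to\infty$, $P_0'(\mu_0)$ tends to a non-zero imaginary number. The quotient $(n+2-in)/(n+2i)$ is not real. So we can fix $\mu_1$ with $\operatorname{Re}\sigma'(0)\ne0$.

By (3.4), the parameters $\varepsilon$ and $\tau$ leave $h$ unchanged. They add
$$-\tfrac12G^{-(n+1)/(n-1)}(\varepsilon r^2+\tau r^4)$$
to $V$. Let $v=(0,\operatorname{grad}_hr)$, evaluated at $z_*$. Then $\varepsilon$ adds $\varepsilon rv$ to the linear part of $X$. The parameter $\tau$ adds $2\tau r^3v$ to the cubic part and does not affect lower orders.

At $\varepsilon=0$, let $w$ be the complex linear coordinate belonging to the eigenvalue $i$. Normalize it so that $r=w+\bar w$ on the centre subspace. First-order perturbation theory gives $\sigma'(0)=w(v)$. The coefficient of $w|w|^2$ in the Hopf normal form is therefore
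$$c+6\tau\sigma'(0),$$
with $c$ independent of $\tau$. Choose $\tau$ so that its real part is negative.

We now have a transversal crossing with negative first Lyapunov coefficient. The Hopf theorem [26] gives a small hyperbolic attracting cycle $\mathcal A$ for small $\varepsilon$ of the appropriate sign. Being hyperbolic, it persists under small changes of all coefficients of $F$. The curvature $R$ is not constant on $\mathcal A$, since otherwise all $\varphi_j$ and $\psi_j$ would be constant.

Floquet theory gives $\lambda_{\mathcal A}=0$, so Theorem 2 applies with $\mathcal K=\mathcal A$. Its hypothesis defines an open set of data, which is non-empty on every $\Sigma$ by Lemma 1(b). Since $\mathcal A$ is close to $z_*$, the slices also expand in the metric $g$.

Along any future inextendible causal curve, $z$ follows a full revolution of $\mathcal A$ during each late period, with an error tending to zero. Hence
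$$\liminf R=\min_{\mathcal A}R<\max_{\mathcal A}R=\limsup R.\qquad∎$$

Order six is the lowest for this mechanism. In fourth order $h$ is positive, and $d\hat H/dt=-h(\pi,\pi)/(n-1)$ excludes cycles.

## 7 Discussion

For regular Lagrangians, Theorem 1 turns the local no hair problem into the stability problem for an ordinary differential equation in $2N$ variables. For the sixth-order model emphasized in [11], the complete answer is as follows.

**Theorem.** Let $n=3$ and $F=R^2-c_1R\Box R$. For the de Sitter solution with Hubble parameter $H$, the following are equivalent:

1. It is stable among flat Friedmann models.
2. It is stable without symmetry.
3. It is an attractor without symmetry.
4. $0\le c_1H^2<\frac14$.

This follows from Theorems 1 and 4. In eighth order, by contrast, the set of attractors is strictly larger than the open region given by the linearized equation. Theorem 5 shows that future completeness and eternal expansion alone cannot imply the no hair property for general $F$, even generically.

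The results concern vacuum solutions with $G\ne0$ and $n\ge2$. The number $s$ of derivatives depends on $F$ and has not been optimized. Lagrangians containing the Ricci or Weyl tensor are not covered.

From order ten on, several distinct critical modes can occur together. Theorem 1 still reduces these cases to (2.2), but Theorem 3 does not decide them.
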